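\documentclass[12pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\trank}{\mathrm{trank}}
\newcommand{\grank}{\mathrm{grank}}
\newcommand{\mtrank}{\mathrm{mtrank}}
\newcommand{\erank}{\mathrm{erank}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Real $m\times n\times p$ tensors have only one typical rank\\ for almost all sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Real tensors of a given size may have several typical ranks.
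For $m\times n\times p$ tensors with $3\le m\le n\le p$, the sizes where this
happens have been characterized only for $p\ge (m-1)(n-1)+2$.
We determine the typical ranks for almost all of the remaining sizes.
If $m,n\to\infty$ with bounded ratio, then for all but $o(mn)$ of the integers
$p\le mn$, real $m\times n\times p$ tensors have exactly one typical rank,
namely $\lceil mnp/(m+n+p-2)\rceil$.
In particular, Friedland's conjecture on the complex generic rank holds for
these sizes.
\end{abstract}

\section{Introduction}

Decomposition into rank one terms is a basic tool for multiway data, and one
wants to know how many terms an array of a given size needs.
The rank of a tensor $T\in\RRR^m\otimes\RRR^n\otimes\RRR^p$ is the least number
of real rank one tensors with sum $T$.
An integer $r$ is a typical rank if the tensors of rank $r$ contain a nonempty
Euclidean open set.
We write $\trank(m,n,p)$ for the set of typical ranks and $\mtrank(m,n,p)$ for
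its maximum. Its minimum is the generic rank $\grank(m,n,p)$ over $\CCC$.
Counting parameters shows that every typical rank is at least
$$\erank(m,n,p):=\frac{mnp}{m+n+p-2}.$$
The basic problem is to find $\trank(m,n,p)$, and in particular to decide when
it has more than one element.

Ten Berge and Kiers \cite{tBK} solved it for $m=2$.
Let $3\le m\le n\le p$.
For $p>(m-1)n$ the only typical rank is $\min(p,mn)$ \cite{tB}.
For $p=(m-1)n$, Sumi, Miyazaki and Sakata \cite{SMS1} proved that the typical
ranks are $p$ and $p+1$ if $m$ is at most the Hurwitz--Radon number of $n$, and
that $p$ is the only one otherwise.
They later showed \cite{SMS2} that for $(m-1)(n-1)+2\le p\le mn$ there are two
typical ranks if a nonsingular bilinear map
$\RRR^m\times\RRR^n\to\RRR^{mn-p}$ exists, and one otherwise.
The case $p=(m-1)(n-1)+1$ is studied in \cite{Fr,SMS3,BER}.
Together these results concern $m+n-1$ of the $mn$ values $p\le mn$.

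For $p\le(m-1)(n-1)$, Friedland \cite{Fr} conjectured that
$\grank(m,n,p)=\lceil\erank(m,n,p)\rceil$ except for the sizes
$(3,2l+1,2l+1)$; see also \cite{AOP}.
This is known for cubes and some other families \cite{St,Li}, and general
estimates are given in \cite{Li,BC}.
These complex results determine only the smallest real typical rank.
For the largest, Blekherman and Teitler \cite{BT} proved
$\mtrank\le2\,\grank$.
Buczy\'nski and Micha{\l}ek \cite{BM} recently bounded even the maximal rank by
$\erank+O(n^{3/2})$ when $m,n,p$ grow in fixed proportions.
When $p$ is about $\theta mn$ with $0<\theta<1$, monotonicity in $p$ gives
$\mtrank\le(m-1)(n-1)+2$, which leaves about $(1/\theta-1)(m+n)$ candidates for
the typical ranks.

Our aim is to give the exact answer for almost all sizes.

\begin{thm}\label{thm:main}
Fix $L\ge1$, and let $m\to\infty$ with $m\le n\le Lm$.
For all but $o(mn)$ of the integers $1\le p\le mn$,
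$$\trank(m,n,p)=\left\{\left\lceil\frac{mnp}{m+n+p-2}\right\rceil\right\}.$$
Consequently, among the triples $m\le n\le p\le mn$ with $n\le X$, the
proportion for which this equality holds tends to $1$ as $X\to\infty$.
\end{thm}

Some exceptions are necessary: $n\times n\times((n-1)^2+1)$ tensors have more
than one typical rank \cite{Fr}.
Theorem~\ref{thm:main} follows from a more precise bound.
Call a pair $(\lambda,\theta)\in(0,\infty)\times(0,1)$ \emph{nonresonant} if
the points
\begin{equation}\label{eq:res}
\frac1\theta\bigl((1-\lambda)h-k,\ (1-\lambda^{-1})k-h\bigr),
\qquad (h,k)\in\ZZZ^2,
\end{equation}
are dense in $\RRR^2/\ZZZ^2$.
By Kronecker's theorem this fails exactly when $(1-\lambda)x-y$ and
$(1-\lambda^{-1})y-x$ both lie in $\theta\ZZZ$ for some nonzero
$(x,y)\in\ZZZ^2$.
These two linear forms have determinant $1-\lambda-\lambda^{-1}\ne0$.
So for each $\lambda$, all but countably many $\theta$ give a nonresonant pair.
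For rational $\lambda$, every irrational $\theta$ does.

\begin{thm}\label{thm:bound}
Let $(\lambda,\theta)$ be nonresonant and $\varepsilon>0$.
Along any sequence of sizes with
\begin{equation}\label{eq:shape}
n\to\infty,\qquad m/n\to\lambda,\qquad p/(mn)\to\theta,
\end{equation}
we eventually have
$\mtrank(m,n,p)\le\lceil\erank(m,n,p)+\varepsilon\rceil$.
In particular, these sizes eventually have at most two typical ranks.
\end{thm}

The theorems are asymptotic. They make no assertion for fixed $m$, or for
$p=o(mn)$, which includes cubes.

We outline the proof.
We remove a bounded number of slices, the border, from each of the two short
sides.
As in \cite{SMS1,SMS2}, we study the remaining tensor $T$ through the bilinear
forms which annihilate its slices.
We find many real common zeros $(\alpha_i,\beta_j)$ of a few of these forms,
indexed by the edges of a bipartite graph (Section~\ref{sec:grid}).
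All but one of the systems of equations involved are linear, and the nonlinear
one has a real solution for a topological reason (Section~\ref{sec:iso}).
The zeros give a real decomposition of $T$ with zero border.
We then show that small changes of this decomposition produce every small
border (Sections~\ref{sec:gp} and \ref{sec:border}).
The whole construction leaves only an arbitrarily small multiple of $mn$
parameters unused.
One rank one term has about $\theta mn$ parameters, so this accuracy determines
the rank exactly.

\section{Typical rank}

We use the following description of typical ranks.

\begin{thm}[{\cite[Theorem~7.1]{Fr}}]\label{thm:Fr}
The set $\trank(m,n,p)$ consists of all integers from $\grank(m,n,p)$ to
$\mtrank(m,n,p)$.
The number $\mtrank(m,n,p)$ is the least $r$ such that the real tensors of rank
at most $r$ are dense.
\end{thm}

Varieties are complex varieties defined over $\RRR$, and we use the same letter
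for a real vector space and its complexification.
``General'' means in a suitable nonempty Zariski open set.

\begin{definition}
A morphism $\mathcal X\to\mathcal Y$ defined over $\RRR$ is
\emph{real dominant} if the image of $\mathcal X(\RRR)$ is Euclidean dense in
$\mathcal Y(\RRR)$.
\end{definition}

\begin{lemma}\label{lem:dom}
Let $\mathcal X$ be smooth and irreducible, and let $\mathcal X\to\mathcal Y$
be real dominant.
These properties persist if $\mathcal X$ is replaced by a nonempty Zariski open
subset, or by a vector bundle over $\mathcal X$, both defined over $\RRR$.
\end{lemma}

\begin{proof}
The set $\mathcal X(\RRR)$ is a manifold of dimension $\dim\mathcal X$, so a
proper subvariety meets it in a nowhere dense set.
The projection of a vector bundle is surjective on real points.
\end{proof}

From now on, put
$$A=\RRR^m,\quad B=\RRR^n,\quad C=\RRR^p,\quad A'=\RRR^k,\quad B'=\RRR^h.$$
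A tensor in $(A\oplus A')\otimes(B\oplus B')\otimes C$ has three components:
its \emph{body} in $A\otimes B\otimes C$, its \emph{border} in
$\bigl((A\otimes B')\oplus(A'\otimes B)\bigr)\otimes C$, and its \emph{corner}
in $A'\otimes B'\otimes C$.
Let $\Phi$ send an element $(\xi_\nu,\zeta_\nu,c_\nu)_{\nu}$ of
$\bigl((A\oplus A')\times(B\oplus B')\times C\bigr)^r$ to the border of
$\sum_\nu\xi_\nu\otimes\zeta_\nu\otimes c_\nu$.
The next lemma is a relative form of the regular cancellation criterion of
\cite{BM}.

\begin{lemma}\label{lem:scale}
Suppose that $\Phi$ vanishes and has surjective differential at a real point,
and let $T$ be the body of the corresponding sum.
Then every real tensor with body $T$ is a limit of real tensors of rank at most
$r+hk$.
\end{lemma}

\begin{proof}
Let $T'$ be the border of the given tensor.
For small $\tau>0$, the submersion theorem gives a sum of $r$ real rank one
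tensors with border $\tau T'$, whose body tends to $T$ as $\tau\to0$.
Multiply $A'$ and $B'$ by $1/\tau$.
The body is unchanged and the border becomes $T'$.
The corner can be corrected by $hk$ further terms.
\end{proof}

In Sections~\ref{sec:grid}--\ref{sec:border} the size $(m,n,p)$ runs through a
sequence satisfying \eqref{eq:shape}, with $0<\lambda<\infty$ and
$0<\theta<1$. All assertions are for sufficiently large $n$.
Constants in $O(\cdot)$ may depend on all fixed parameters.
Constants in $O_*(\cdot)$ depend only on $\lambda$ and $\theta$.

\section{Isotropic subspaces}\label{sec:iso}

Here we solve the one nonlinear system.
The use of Pontryagin classes to obtain real solutions follows Finashin and
Kharlamov \cite{FK} and Feh\'er and Matszangosz \cite{FM}.
We need the following classical fact (see \cite{Bo,FK,FM}).
Let $x_1,\dots,x_a$ be the Pontryagin roots of the tautological bundle on the
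Grassmannian $G_{2a}(\RRR^{2d})$.
Then $H^*(G_{2a}(\RRR^{2d});\QQQ)$ has as a basis the Schur polynomials
$s_\pi(x)$ with $\pi$ contained in the $a\times(d-a)$ rectangle, and all other
$s_\pi(x)$ vanish.

\begin{lemma}\label{lem:iso}
Let $a,b,d,\ell,v,z$ be positive integers with $\ell\le a\le d$ and
$$b(a-\ell)\le v-z,\qquad b\le\lfloor a/\ell\rfloor\,\lfloor(d-a)/z\rfloor.$$
For every bilinear map $F\colon\RRR^{2v}\times\RRR^{2d}\to\RRR^b$ there are
real subspaces $Z\subset\RRR^{2v}$ and $W\subset\RRR^{2d}$, of dimensions $2z$
and $2a$, with $F(Z,W)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ and $\mathcal W$ be the tautological bundles on
$G_{2z}(\RRR^{2v})\times G_{2a}(\RRR^{2d})$, with Pontryagin roots
$y_1,\dots,y_z$ and $x_1,\dots,x_a$.
The map $F$ is a section of the orientable bundle
$((\mathcal Z\otimes\mathcal W)^*)^{\oplus b}$, so it suffices to show that its
rational Euler class is nonzero.
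The tensor product of oriented plane bundles with Euler classes $\xi$ and
$\zeta$ is the sum of plane bundles with Euler classes $\xi+\zeta$ and
$\xi-\zeta$.
By the splitting principle, our class is $\pm\prod_{i,j}(x_i-y_j)^b$.
We apply the ring automorphism $y\mapsto-y$ and consider
$\prod_{i,j}(x_i+y_j)^b$.

By the dual Cauchy identity \cite[Chapter~I]{Ma}, $\prod_{i,j}(x_i+y_j)$ is a
sum of products of Schur polynomials, one of which is
$(y_1\cdots y_z)^{a-\ell}s_{(z^\ell)}(x)$.
Littlewood--Richardson coefficients are nonnegative, so it suffices to show
that the $b$-th power of this term is nonzero.
The class $(y_1\cdots y_z)^{b(a-\ell)}$ is nonzero since $b(a-\ell)\le v-z$.
Put $P=\lfloor a/\ell\rfloor$ and $Q=\lfloor(d-a)/z\rfloor$.
A product $s_\pi s_{\pi'}$ contains both $s_{\pi+\pi'}$ and $s_{\pi\cup\pi'}$.
Hence $s_{(z^\ell)}(x)^{PQ}$ contains the Schur polynomial of the
$P\ell\times Qz$ rectangle, which is nonzero.
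Since $b\le PQ$, the class $s_{(z^\ell)}(x)^b$ is nonzero as well.
\end{proof}

\section{Grids}\label{sec:grid}

Put $u=mn-p$, and let $\GG$ be the Grassmannian of $u$-dimensional subspaces of
$(A\otimes B)^*$.
For a general tensor in $A\otimes B\otimes C$, the bilinear forms which
annihilate its $p$ slices form a point of $\GG$.

\begin{definition}
A \emph{pattern} with $q$ labels is a bipartite graph with vertex sets $I$
(rows) and $J$ (columns) and edge set $E\subset I\times J$, together with maps
$\phi\colon I\to\{1,\dots,q\}$ and $\psi\colon J\to\{1,\dots,q\}$ with disjoint
images. Put
$$E_l=\{(i,j)\in E\mid \phi(i)\ne l,\ \psi(j)\ne l\}.$$
A \emph{grid} for the pattern consists of vectors $\alpha_i\in A$ $(i\in I)$
and $\beta_j\in B$ $(j\in J)$, and linearly independent forms
$f_1,\dots,f_q\in(A\otimes B)^*$, such that the \emph{edge tensors}
$\alpha_i\otimes\beta_j$, $(i,j)\in E$, are linearly independent and
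$$f_l(\alpha_i,\beta_j)=0\qquad\text{for all $l$ and all }(i,j)\in E_l.$$
\end{definition}

Let $\NN$ be the variety of grids.
It is open in a vector bundle over an open subset of $A^I\times B^J$.
So if it is nonempty, it is smooth and irreducible and dominates
$A^I\times B^J$.
Let $\widetilde\NN$ be the Grassmann bundle over $\NN$ of pairs consisting of a
grid and a space $U\in\GG$ containing $f_1,\dots,f_q$.
This section is devoted to the following result.

\begin{prop}\label{prop:grid}
Let $0<\epsilon<1$. There is $K=K(\lambda,\theta,\epsilon)$ with the following
property.
Fix integers $h\ge K$ and $k\ge Kh$.
Let $s,s',q$ be integers, depending on the size, with
$s/m\to h-1/\theta$, $s'/n\to k-1/\theta$ and
\begin{equation}\label{eq:body}
\epsilon mn\le 2mn+sm+s'n-qp\le3mn.
\end{equation}
Then there is a pattern with $q$ labels, $|I|=s$ and $|J|=s'$, satisfying the
following conditions. The constants $c,D_0>0$ depend only on
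$\lambda,\theta,\epsilon,h,k$.
\begin{enumerate}
\item We have $2q\le D_0$, and every vertex has degree at least $cn$.
\item The variety $\NN$ is nonempty, and for a general grid:
\begin{enumerate}
\item the $\alpha_i$ span $A$ and the $\beta_j$ span $B$;
\item $f_{\phi(i)}(\alpha_i,\beta_j)\ne0$ and
$f_{\psi(j)}(\alpha_i,\beta_j)\ne0$ for every $(i,j)\in E$;
\item for each $i$ the $q$ linear forms $f_l(\alpha_i,\cdot)$ are independent,
and for each $j$ so are the $q$ forms $f_l(\cdot,\beta_j)$;
\item the edge tensors and $A\otimes B_0$ span $A\otimes B$, for a general
subspace $B_0\subset B$ of dimension at least $D_0$.
\end{enumerate}
\item The projection $\widetilde\NN\to\GG$ is real dominant.
\end{enumerate}
\end{prop}

Put
$$\eta=h/k\le 1/K,\qquad\tau=\lceil1/\theta\rceil-1\ge1,\qquad z=q-2\tau.$$
We take $K$ large enough for the estimates below.
By \eqref{eq:body}, $z=(h\lambda+k/\lambda)/\theta+O_*(1)$.
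Thus $z$ and $q$ are bounded, $1/z=O_*(\eta)$, and $\eta z$ is as large as we
wish when $K$ is large. Define
\begin{equation}\label{eq:w}
w=\left\lfloor\frac{s-\theta(1-\theta)m-\epsilon n/2}{z}\right\rfloor,
\qquad b=n-w.
\end{equation}
Then $zw=hm+O_*(n)$ and $w=O_*(\eta n)$.

\begin{lemma}\label{lem:seed}
There is an integer $a$ with
\begin{equation}\label{eq:a}
a=(1-\theta)m+O_*(\eta n),\qquad zab=zu+\theta(1-\theta)m^2+O_*(\eta n^2),
\end{equation}
such that every real $U\in\GG$ contains $z$ independent real forms vanishing on
$A_*\otimes B_*$, for some real subspaces $A_*\subset A$ and $B_*\subset B$ of
dimensions $a$ and $b$.
\end{lemma}

\begin{proof}
Put $z'=\lceil z/2\rceil$, $v=\lfloor u/2\rfloor$, $d=\lfloor m/2\rfloor$ and
$$\ell=\left\lfloor(1-K_1\eta)\frac{\theta(1-\theta)m^2}{2zb}\right\rfloor,
\qquad a'=\ell+\left\lfloor\frac{v-z'}{b}\right\rfloor,\qquad a=2a',$$
where $K_1$ is a constant and $K_1\eta\le1/2$.
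Since $\ell=O_*(n/z)$, the first estimate in \eqref{eq:a} holds, and
$$\lfloor a'/\ell\rfloor\,\lfloor(d-a')/z'\rfloor
=(1+O_*(\eta))\frac{\theta(1-\theta)m^2}{2z\ell}.$$
The implied constants here do not depend on $K_1$.
So we can choose $K_1=K_1(\lambda,\theta)$ such that this product is at
least $b$.
The second estimate in \eqref{eq:a} follows from $ab=u+2\ell b+O(n)$.

Take any real $B_*$ of dimension $b$.
Restrict the evaluation map $U\times A\to(B_*)^*$ to subspaces of dimensions
$2v$ and $2d$, and apply Lemma~\ref{lem:iso} with $a',z'$ in place of $a,z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grid}]
\emph{Step 1: rectangles.}
Divide $\{1,\dots,m\}$ into consecutive intervals $X_0,X_1,X_2,X_3$ with
$$|X_0|=a,\qquad|X_1|=\lfloor(1-\eta)b/z\rfloor,\qquad
|X_2|=\lfloor(1-\tau\theta-K_2\eta)m\rfloor.$$
Since $0<1-\tau\theta\le\theta$, we can choose $K_2=K_2(\lambda,\theta)\ge1$ so
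that $|X_2|,|X_3|\ge\eta m$ for small $\eta$.
Put $X_+=X_1\cup X_2\cup X_3$.
Divide $\{1,\dots,n\}$ into intervals $Y_0$ and $Y_+$ of lengths $b$ and $w$.
Let $Y_1$ and $Y_2$ be the initial intervals of $Y_+$ of lengths
$\lfloor(1-\eta)a/z\rfloor$ and $\lfloor(1-\eta)m/z\rfloor$.
The positions of an $m\times n$ matrix are divided into eight rectangles:
\begin{center}
\begin{tabular}{ll}
direct type:&$X_0\times Y_0$,\quad$X_0\times Y_1$,\quad$X_+\times Y_2$,\quad
$X_1\times Y_0$;\\
row type:&$X_0\times(Y_+\setminus Y_1)$,\quad$X_+\times(Y_+\setminus Y_2)$;\\
column type:&$X_2\times Y_0$,\quad$X_3\times Y_0$.
\end{tabular}
\end{center}
Define the \emph{load} of a rectangle $X\times Y$ of row type to be
$z|X||Y|/m$. It is at least $2|X|$, since $zw=hm+O_*(n)$.
Define the loads of the two rectangles of column type to be $(z-2)|X_2|b/n$ and
$z|X_3|b/n$. They are at least $2b$, since $\eta z$ is large.

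Let $L_1$ and $L_2$ be the total loads of row type and of column type.
By \eqref{eq:w} and \eqref{eq:a},
\begin{align*}
mL_1&=zwm-a^2-m(m-a)+O_*(\eta n^2)\\
&=(s-m)m-\epsilon mn/2+O_*(\eta n^2).
\end{align*}
The same formulas give
$$zb(m-a)=zmn-zwm-zab=zp-sm+\epsilon mn/2+O_*(\eta n^2).$$
Hence, by \eqref{eq:body},
\begin{align*}
nL_2&=zb(m-a)-zb|X_1|-2b|X_2|\\
&=zp-sm+\epsilon mn/2-n^2-2(mn-\tau p)+O_*(\eta n^2)\\
&\le(s'-n)n-\epsilon mn/2+O_*(\eta n^2).
\end{align*}
Let $I$ consist of the \emph{principal} rows $1,\dots,m$ and $s-m$
\emph{auxiliary} rows.
Let $J$ consist of the principal columns $1,\dots,n$ and $s'-n$ auxiliary
columns.
Assign the auxiliary rows to the rectangles of row type, and the auxiliary
columns to those of column type.
For small $\eta$, we can do so in such a way that each of these four rectangles
receives at least its load plus $\epsilon\min(m,n)/8$ vertices.

\emph{Step 2: edges.}
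Put $g=\lfloor c_1n\rfloor$, where $c_1>0$ is sufficiently small in terms of
$\lambda,\theta,\epsilon,h,k$.
The \emph{colour} of a principal vertex is its residue modulo $g$.
Every position in a rectangle of direct type is an edge between principal
vertices.

Let $X\times Y$ be of row type, with $\sigma$ auxiliary rows.
Distribute these rows among the $g$ colours as evenly as possible.
Consider a colour which has $G$ elements in $X$ and $\sigma'$ of the auxiliary
rows. Then $\sigma'\ge G$.
Cut $Y$ into $\sigma'$ intervals of lengths as equal as possible, numbered
cyclically.
Join the $\nu$-th auxiliary row of this colour to the principal columns in the
intervals $\nu+1,\dots,\nu+G$.
Thus each $j\in Y$ is joined to exactly $G$ auxiliary rows of this colour.
The neighbours of an auxiliary row form at most two intervals.
Their number is $|X||Y|/\sigma$, up to a factor which is arbitrarily close to
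$1$ when $c_1$ is small.
Treat the rectangles of column type in the same way, with rows and columns
interchanged.

Finally, delete every edge which joins two vertices of the same colour, except
those in $X_0\times Y_0$. This defines $E$.
Each vertex loses $O(1)$ edges.
Before the deletion, a principal row has degree at least $\min(b,|Y_2|)$, a
principal column has degree at least $a$, and an auxiliary vertex has degree of
order $n$.
So (1) holds for suitable $c$ and $D_0$.

\emph{Step 3: labels and a model grid.}
Give each principal vertex the corresponding standard basis vector $\bm e_i$
or $\bm e_j$.
Give an auxiliary row of $X\times Y$ a general vector in the span of those
$\bm e_i$, $i\in X$, which have its colour. Do the same for auxiliary columns.
Any $G$ general vectors in a $G$-dimensional space form a basis.
Hence the edge tensors form a basis of the span of the $\bm e_i\otimes\bm e_j$
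with $(i,j)$ outside
$$\Lambda=\{(i,j)\notin X_0\times Y_0\mid i\equiv j \bmod g\}.$$
In particular $|E|=mn-O(n)$, and all degrees are at most $\max(m,n)$.

Give the label $1$ to the principal rows in $X_2$, and the label $2$ to the
auxiliary columns of $X_2\times Y_0$.
The other rows carry at least $|E|-n|X_2|\ge\tau p+\eta mn/2$ edges.
We can therefore divide them into $\tau$ classes, each carrying at least $p+q$
edges. Give these classes the labels $z+1,\dots,z+\tau$.
Divide the other columns likewise, with labels $z+\tau+1,\dots,q$. Then
\begin{equation}\label{eq:late}
|E_l|\le u-q\qquad(l>z).
\end{equation}

Let $f_1,\dots,f_q$ be general forms supported on $\Lambda$.
With the vectors above they form a grid, which we call the \emph{model}.
The model satisfies (2a).
It satisfies (2c), because for small $c_1$ each of $X_+$ and $Y_+$ contains at
least $q$ indices of every colour.
It satisfies (2d) for $D_0\ge2/c_1$, because $\Lambda$ has at most $2/c_1$
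positions in each row.
These conditions are open, so they hold for a general grid.
Condition (2b) holds for a general grid, since the tensor of an edge outside
$E_l$ is not in the span of the tensors of $E_l$. This proves (2).

\emph{Step 4: real solutions.}
Let $\mathcal S$ be the variety of tuples $(A_*,B_*,f_1,\dots,f_z,U)$, where
$\dim A_*=a$, $\dim B_*=b$, the $f_l$ are independent and vanish on
$A_*\otimes B_*$, and $U\in\GG$ contains them.
Choosing the entries in this order shows that $\mathcal S$ is smooth and
irreducible.
By Lemma~\ref{lem:seed}, $\mathcal S\to\GG$ is real dominant.

We adjoin the vectors of the vertices one at a time, in the order of the table
below.
For each vertex we impose the equations $f_l(\alpha_i,\beta_j)=0$, where
$l\le z$ and $(i,j)\in E_l\setminus(X_0\times Y_0)$ joins it to an earlier
vertex. These equations are linear in the new vector.
\begin{center}
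\begin{tabular}{llll}
vertices&vector lies in&earlier neighbours lie in&number of equations\\ \hline
$Y_+$&$B$&none&$0$\\
$X_0$&$A_*$&$Y_1$&$\le(1-\eta)a$\\
$X_+$&$A$&$Y_2$&$\le(1-\eta)m$\\
$Y_0$&$B_*$&$X_1$&$\le(1-\eta)b$\\
auxiliary rows&$A$&$Y_+$&$\le(1-\eta')m$\\
auxiliary columns&$B$&$X_+$&$\le(1-\eta')n$
\end{tabular}
\end{center}
The table ignores the edges in $X_0\times Y_0$, and its bounds hold already
before the deletion of edges in Step~2.
The constant $\eta'>0$ comes from the surplus of vertices over the loads, and
it does not depend on $c_1$ once $c_1$ is small.
For the rectangle $X_2\times Y_0$, note that each edge has the labels $1$ and
$2$, and so gives only $z-2$ equations.

We claim that in the model, with $A_*=\RRR^{X_0}$ and $B_*=\RRR^{Y_0}$, the
equations of each system are independent.
The earlier neighbours are standard basis vectors indexed by $X_+$ or $Y_+$.
So the matrix of the system is block diagonal according to colours, and the
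entries of each block are distinct general coefficients of the $f_l$.
Suppose that there are $d$ unknowns.
Before the deletion the neighbours form at most two intervals.
Hence each block has at most $(1-\min(\eta,\eta'))d/g+2z$ equations and at
least $d/g-1$ unknowns. The claim follows for small $c_1$.

At each stage, restrict to the open set where the equations are independent,
and pass to the vector bundle of their solutions.
At the end, restrict to the open set where the edge tensors are independent.
The model shows that all these open sets are nonempty.

So far the only condition on $U$ is that it contains $f_1,\dots,f_z$.
For a general such $U$ and each $l>z$, the tensors of $E_l$ impose independent
conditions on $U$, because $|E_l|\le u-z$.
Restrict to this open set, and adjoin $f_l\in U$ vanishing on these tensors.
By \eqref{eq:late}, $f_l$ ranges over a vector bundle of rank at least $q$.
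So we may finally restrict to the nonempty open set where $f_1,\dots,f_q$ are
independent.

By Lemma~\ref{lem:dom}, the resulting variety is real dominant over $\GG$.
Its map to $\GG$ factors through $\widetilde\NN$. This proves (3).
\end{proof}

For a grid, let $f^\perp\subset A\otimes B$ be the common kernel of
$f_1,\dots,f_q$.

\begin{cor}\label{cor:dense}
Let $\NN^\circ$ be a nonempty Zariski open subset of $\NN$.
The union of the spaces $f^\perp\otimes C$ over the real grids in $\NN^\circ$
is dense in the real space $A\otimes B\otimes C$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:dom}, a dense set of real $U\in\GG$ contain the forms of a
real grid in $\NN^\circ$.
The tensors with $p$ independent slices are dense, and the map which sends such
a tensor to the annihilator of its slices is open.
\end{proof}

\section{General position}\label{sec:gp}

We next study the tangent spaces to the rank one matrices in $A\otimes B'$,
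modulo the span of many rank one matrices. Put
$$\gamma=\min(\theta,1-\theta)/3,\qquad t=\lceil3/\gamma^2\rceil.$$
Fix $h\ge(t+2)^2$ and $D\ge1$.
Let $I$ be a set of $s$ indices with $0\notin I$, where $s/m\to h-1/\theta$.
Put
$$\kappa=hm-s-D,\qquad e=m+h-2,\qquad\vartheta=e/\kappa.$$
Then $\vartheta\to\theta$, so $2\gamma<\vartheta<1-2\gamma$.

Our data are vectors $\alpha_i\in A$ $(i\in I)$, vectors $\beta'_i\in B'$
$(i\in I\cup\{0\})$, and a subspace $A_0\subset A$ of dimension $D$. Define
\begin{equation}\label{eq:R}
R=A_0\otimes\beta'_0+\langle\alpha_i\otimes\beta'_i\mid i\in I\rangle,
\qquad Q=(A\otimes B')/R.
\end{equation}
For $i\in I$, let $P_i\subset Q$ be the image of
$A\otimes\beta'_i+\alpha_i\otimes B'$.
Let $P_0$ be the image of $A\otimes\beta'_0$.
We work over $\CCC$ in this section.
The following expansion property is similar to that of general quiver
representations \cite{Re}.

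\begin{prop}\label{prop:gp}
For general data we have $\dim Q=\kappa$, $\dim P_0=m-D$, and $\dim P_i=e$ for
$i\in I$.
Moreover, if $L\subset Q$ is any subspace and $\delta=\dim L$, then all but at
most $t-1$ indices $i\in I$ satisfy
\begin{equation}\label{eq:gp}
\dim(L\cap P_i)\le\vartheta\delta-\gamma\,\delta(\kappa-\delta)/\kappa.
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ indices, say $1,\dots,t$.
Consider the condition that $Q,P_0,\dots,P_t$ have the stated dimensions, and
that every $L$ satisfies \eqref{eq:gp} for some $1\le i\le t$.
This condition is Zariski open, because Grassmannians are complete.
By symmetry, it suffices to find one set of data which satisfies it.

\emph{Construction of data.}
Take independent $\alpha_1,\dots,\alpha_t$, and a complement $A_1$ of their
span. Take $A_0\subset A_1$.
Take a basis $\beta'_0,\dots,\beta'_t,d_1,\dots,d_{h-t-1}$ of $B'$, and put
$B''=\langle\beta'_0,\dots,\beta'_t\rangle$.
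Let $R''\subset A\otimes B''$ be spanned by $A_0\otimes\beta'_0$, the tensors
$\alpha_i\otimes\beta'_i$ with $1\le i\le t$, and $(t+1)m-\kappa-t-D$ general
tensors $w_\nu$.
This number is positive since $t>1/\theta$, and $R''$ has codimension $\kappa$.

Distribute the $w_\nu$ among the indices $\mu=1,\dots,h-t-1$, giving at most
$m/(t+2)-t$ to each. This is possible since $h-t-1>(t+1)(t+2)$.
For each $\mu$ form a list of pairs $(\zeta,w)\in A\times(A\otimes B'')$.
It consists of the pairs $(\zeta_\nu,w_\nu)$ for the $w_\nu$ given to $\mu$,
with general $\zeta_\nu$, and the pairs $(\alpha_i,w_{\mu i})$ for
$1\le i\le t$, with new general tensors $w_{\mu i}$.
For each pair write $w=\sum_{j=0}^t\xi_j\otimes\beta'_j$.
The vectors
$$\xi_0,\ \dots,\ \xi_t,\ \zeta-\textstyle\sum_j\xi_j,$$
taken over the whole list, are at most $m$ in number and are independent.
Complete them to a basis of $A$.
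Associate to this basis $m$ rank one tensors: $\xi_j\otimes(d_\mu-\beta'_j)$
for each basis vector of the form $\xi_j$, and $\xi\otimes d_\mu$ for every
other basis vector $\xi$.
Modulo these $m$ tensors,
\begin{equation}\label{eq:cong}
\zeta\otimes d_\mu\equiv w\qquad\text{for each pair $(\zeta,w)$ in the list.}
\end{equation}

Let $R$ be spanned by $R''$ and these tensors for all $\mu$.
Then $(A\otimes B')/R\cong(A\otimes B'')/R''$.
By \eqref{eq:cong}, each generator $w_\nu$ can be replaced by the rank one
tensor $\zeta_\nu\otimes d_\mu$.
So $R$ has the form \eqref{eq:R}, with exactly $s$ rank one generators besides
$A_0\otimes\beta'_0$.

After identifying $Q$ with $\CCC^\kappa$, the map $A\otimes B''\to Q$ is a
general linear map which kills $A_0\otimes\beta'_0$ and the
$\alpha_i\otimes\beta'_i$. In particular $\dim P_0=m-D$.
The images $q_{ij}$ of $\alpha_i\otimes\beta'_j$, for $i\ne j$ in
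$\{1,\dots,t\}$, are independent.
Let $P'_i$ be the span of the $q_{ij}$ and $q_{ji}$ with $j\ne i$.
The space $P_i$ is spanned by $P'_i$ and the images of $A_1\otimes\beta'_i$,
$\alpha_i\otimes\beta'_0$ and the $w_{\mu i}$.
These give $e-2(t-1)$ further general vectors, chosen independently for
different $i$.
Thus $(P_1,\dots,P_t)$ is a general tuple of $e$-dimensional subspaces subject
to $P_i\supset P'_i$.

\emph{Dimension count.}
Inequality \eqref{eq:gp} is clear for $\delta=0$ and $\delta=\kappa$.
Fix $L$ with $0<\delta<\kappa$, and put $\rho=\kappa-\delta$ and
$\delta'_i=\dim(L\cap P'_i)$.
Order the $q_{ij}$.
Each of the $\delta'_i$ leading coordinates of $L\cap P'_i$ is a leading
coordinate of $L\cap\sum_jP'_j$, and each $q_{ij}$ lies in just two of the
$P'_i$. Hence $\sum_i\delta'_i\le2\delta$.

Among the subspaces $P_i\supset P'_i$, the condition
$\dim(L\cap P_i)=\delta_i$, if it can be met, has codimension
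$(\delta_i-\delta'_i)(\kappa-e-\delta+\delta_i)$.
If $\delta_i$ violates \eqref{eq:gp}, then
$$\delta_i>(\vartheta-\gamma)\delta>\gamma\delta,\qquad
\kappa-e-\delta+\delta_i>(1-\vartheta-\gamma)\rho>\gamma\rho.$$
So the tuples which violate \eqref{eq:gp} for all $i\le t$ have codimension at
least $\gamma\rho(t\gamma-2)\delta>\rho\delta$.
The subspaces $L$ form a variety of dimension $\rho\delta$.
Therefore a general tuple admits no such $L$.
\end{proof}

\begin{cor}\label{cor:gp}
Take general data. Let $F$ be a linear map on $Q$ of rank $\rho$, and put
$\delta=\kappa-\rho$, $\mu=\rho\delta/\kappa$ and $\rho_i=\dim F(P_i)$.
\begin{enumerate}
\item $\rho_i\ge\vartheta\rho+\gamma\mu$ for all but at most $t-1$ indices
$i\in I$.
\item $\rho_i\ge\vartheta\rho-2\mu-h-D$ for all $i\in I\cup\{0\}$.
\item Any $t$ of the spaces $F(P_i)$, $i\in I$, intersect in dimension at most
$\mu/\gamma$.
\end{enumerate}
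\end{cor}

\begin{proof}
Put $L=\ker F$, and note that $\vartheta\rho=e-\vartheta\delta$ and
$\min(\rho,\delta)\le2\mu$.
Assertion (1) is \eqref{eq:gp}.
Assertion (2) follows from $\rho_i\ge\max(0,\dim P_i-\delta)$.
For (3), let $x$ be the dimension of the intersection, and $L'$ its inverse
image under $F$.
Then $\dim L'=\delta+x$, and $\dim(L'\cap P_i)\ge x$ for each of the $t$
indices.
By \eqref{eq:gp} for $L'$, we get $x\le\vartheta(\delta+x)$.
Hence $x\le\min(\rho,\delta/(2\gamma))\le\mu/\gamma$.
\end{proof}

\section{Borders}\label{sec:border}

Let $\epsilon,h,k,s,s',q$ and the pattern be as in
Proposition~\ref{prop:grid}, with $h,k\ge(t+2)^2$.
Fix an integer $D\ge D_0$, and put
\begin{gather*}
\kappa=hm-s-D,\qquad e=m+h-2,\qquad\kappa'=kn-s'-D,\qquad e'=n+k-2,\\
r=mn+s+s'+2D-q.
\end{gather*}

\begin{prop}\label{prop:border}
Suppose that
\begin{equation}\label{eq:border}
(r-s)e-\kappa p\ge\epsilon mn,\qquad(r-s')e'-\kappa'p\ge\epsilon mn.
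\end{equation}
Then $\mtrank(m+k,n+h,p)\le r+hk$.
\end{prop}

We need two lemmas. Take a general real grid.
Then take general real $D$-dimensional subspaces $A_0\subset A$ and
$B_0\subset B$, and general real vectors $\beta'_i\in B'$ $(i\in I\cup\{0\})$
and $\alpha'_j\in A'$ $(j\in J\cup\{0\})$.
Since $\NN$ dominates $A^I\times B^J$, Proposition~\ref{prop:gp} applies to the
space $R$ in \eqref{eq:R}. By symmetry it also applies to
$$R'=\alpha'_0\otimes B_0+\langle\alpha'_j\otimes\beta_j\mid j\in J\rangle
\subset A'\otimes B.$$
In particular, $\dim R=s+D$ and $\dim R'=s'+D$.

Put $V=(A\otimes B)\oplus R\oplus R'$.
Extend each $f_l$ to a real linear form $\hat f_l$ on $V$ by
$$\hat f_l(\alpha_i\otimes\beta'_i)=-\delta_{l,\phi(i)},\qquad
\hat f_l(\alpha'_j\otimes\beta_j)=-\delta_{l,\psi(j)}\qquad(i\in I,\ j\in J),$$
with general restrictions to $A_0\otimes\beta'_0$ and $\alpha'_0\otimes B_0$.
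Here $\delta_{l,l'}$ is the Kronecker symbol.
Let $V_0$ be the common kernel of the $\hat f_l$.
Since the $f_l$ are independent, $\dim V_0=r$ and $V_0$ projects onto
$R\oplus R'$. Also $V_0\cap(A\otimes B)=f^\perp$.

Let $(i,j)$ lie in $E$, $I\times\{0\}$ or $\{0\}\times J$.
A \emph{term of type $(i,j)$} is a real element of $V_0$ of the form
\begin{equation}\label{eq:term}
\omega=\alpha\otimes\beta+y\,\alpha\otimes\beta'_i+x\,\alpha'_j\otimes\beta,
\qquad xy\ne0.
\end{equation}
Here $\alpha=\alpha_i$ if $i\in I$, and $\alpha\in A_0$ if $i=0$.
Likewise $\beta=\beta_j$ if $j\in J$, and $\beta\in B_0$ if $j=0$.
Modulo $A'\otimes B'$, the term \eqref{eq:term} is the rank one matrix
$(\alpha+x\alpha'_j)\otimes(\beta+y\beta'_i)$.
By Proposition~\ref{prop:grid}(2b), each edge $(i,j)$ has exactly one term,
given by $y=f_{\phi(i)}(\alpha_i,\beta_j)$ and
$x=f_{\psi(j)}(\alpha_i,\beta_j)$.

\begin{lemma}\label{lem:span}
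There are terms of every type, and the terms span $V_0$.
\end{lemma}

\begin{proof}
Fix $i\in I$. For $\beta\in B_0$ put $g_l(\beta)=f_l(\alpha_i,\beta)$ and
$v_l(\beta)=\hat f_l(\alpha'_0\otimes\beta)$.
The $2q$ forms $g_l,v_l$ are independent, by Proposition~\ref{prop:grid}(2c)
and $D\ge2q$.
For fixed $x\ne0$, the terms of type $(i,0)$ are given by the solutions
$(\beta,y)$ with $y\ne0$ of the linear system
$$g_l(\beta)+xv_l(\beta)=\delta_{l,\phi(i)}\,y\qquad(1\le l\le q).$$
Such solutions exist, so they span the space of all solutions.
The same holds for the types $(0,j)$.

Let $\Psi$ be a linear form on $V$ which vanishes on all terms.
We must show that it is a combination of the $\hat f_l$.
For $\beta\in B_0$ put $g(\beta)=\Psi(\alpha_i\otimes\beta)$ and
$v(\beta)=\Psi(\alpha'_0\otimes\beta)$.
For each $x\ne0$ there are scalars $c_l(x)$ with
$$g+xv=\sum_lc_l(x)(g_l+xv_l),\qquad
\Psi(\alpha_i\otimes\beta'_i)=-c_{\phi(i)}(x).$$
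By the independence of the $g_l$ and $v_l$, both $c_l(x)$ and $xc_l(x)$ are
polynomials of degree at most one. So $c_l$ is constant.
Then $v=\sum c_lv_l$, which shows that $c_l$ does not depend on $i$.
Subtract $\sum c_l\hat f_l$ from $\Psi$.
Since the $\alpha_i$ span $A$, we may now assume that $\Psi$ vanishes on
$A\otimes B_0$, on $\alpha'_0\otimes B_0$, and on all
$\alpha_i\otimes\beta'_i$.

By the symmetric argument, some form $\Psi-\sum c'_l\hat f_l$ vanishes on
$A_0\otimes B$, on $A_0\otimes\beta'_0$, and on all $\alpha'_j\otimes\beta_j$.
Thus $\sum c'_lf_l$ vanishes on $A_0\otimes B_0$.
As $A_0$ and $B_0$ are general of dimension at least $q$, the $f_l$ are
independent on $A_0\otimes B_0$. Hence all $c'_l$ are zero.
So $\Psi$ vanishes on $R\oplus R'$, and therefore on all edge tensors.
By Proposition~\ref{prop:grid}(2d), $\Psi=0$.
\end{proof}

Choose one term of each type $(i,0)$ and one of each type $(0,j)$.
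They are independent, as their coefficients at the $\alpha_i\otimes\beta'_i$
and $\alpha'_j\otimes\beta_j$ show.
Extend them to a basis $\omega_1,\dots,\omega_r$ of $V_0$ consisting of terms,
and let $(i(\nu),j(\nu))$ be the type of $\omega_\nu$.

The terms with $i=0$ or $j=0$ lie in $A_0\otimes B+A\otimes B_0+R+R'$, which
has dimension $O(n)$.
So the basis contains $O(n)$ of them.
Since $r\ge mn\ge|E|$, it contains the terms of all but $O(n)$ edges.
Call a column \emph{bad} if fewer than $t$ of its edges have their terms in the
basis.
All degrees are at least $cn$, so there are $O(1)$ bad columns.
The same holds for rows. Put
$$\Gamma=\Bigl\{(c_\nu)\in C^r\Bigm|
\sum_\nu\omega_\nu\otimes c_\nu\in A\otimes B\otimes C\Bigr\}.$$
The map $(c_\nu)\mapsto\sum\omega_\nu\otimes c_\nu$ is an isomorphism from
$\Gamma$ to $f^\perp\otimes C$.

\begin{lemma}\label{lem:surj}
If \eqref{eq:border} holds, then a general $(c_\nu)\in\Gamma$ satisfies
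$\sum_\nu P_{i(\nu)}\otimes c_\nu=Q\otimes C$.
\end{lemma}

\begin{proof}
We work over $\CCC$.
The equality fails exactly when there is a nonzero linear map
$F\colon Q\to C^*$ such that $F(P_{i(\nu)})$ annihilates $c_\nu$ for every
$\nu$.
For fixed $F$, these conditions define a linear subspace
$\Gamma_F\subset\Gamma$.
Use the notation $\rho,\delta,\mu,\rho_i$ of Corollary~\ref{cor:gp}.
The maps of rank $\rho$ form a variety of dimension $\rho(p+\delta)$.
So it suffices to prove
\begin{equation}\label{eq:goal}
\operatorname{codim}_\Gamma\Gamma_F>\rho(p+\delta)\qquad\text{for all }F\ne0.
\end{equation}

The codimension equals $\sum_\nu\rho_{i(\nu)}-\dim\Delta$, where
$$\Delta=\Gamma^\perp\cap\bigoplus_\nu F(P_{i(\nu)})\subset(C^*)^r.$$
The elements of $\Gamma^\perp$ are the tuples $(H(\omega_\nu))_\nu$, where
$H\colon V\to C^*$ is linear and vanishes on $A\otimes B$.
For an element of $\Delta$, we may compose $H$ with a projection onto $F(Q)$.
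Hence $\dim\Delta$ is at most the dimension of the space of linear maps
$H\colon V/(A\otimes B)\to F(Q)$ with $H(\omega_\nu)\in F(P_{i(\nu)})$ for all
$\nu$.

Require in addition that $H$ vanish on $A_0\otimes\beta'_0$, on
$\alpha'_0\otimes B_0$, and on $\alpha'_j\otimes\beta_j$ for every bad column
$j$. These are $O(n)$ linear conditions.
The chosen term of type $(i,0)$ then gives
$H(\alpha_i\otimes\beta'_i)\in F(P_i)$.
Consequently, if the term of the edge $(i,j)$ is in the basis, then
$H(\alpha'_j\otimes\beta_j)\in F(P_i)$.
If $j$ is not bad, this holds for at least $t$ rows $i$.
By Corollary~\ref{cor:gp}(3),
$$\dim\Delta\le\sum_{i\in I}\rho_i+s'\mu/\gamma+O(n).$$

In $\sum_\nu\rho_{i(\nu)}$, the $s$ chosen terms of the types $(i,0)$
contribute exactly $\sum_{i\in I}\rho_i$.
Each value of $i(\nu)$ occurs $O(n)$ times.
So Corollary~\ref{cor:gp}(1) applies to all but $O(n)$ of the other $r-s$
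terms, and Corollary~\ref{cor:gp}(2) applies to the rest. We obtain
$$\operatorname{codim}_\Gamma\Gamma_F\ge
(r-s)(\vartheta\rho+\gamma\mu)-O(n\mu)-O(n).$$
By \eqref{eq:border}, $(r-s)\vartheta\rho\ge\rho p+\epsilon mn\rho/\kappa$.
Also $r-s\ge mn$ and $\rho\delta=\kappa\mu=O(n\mu)$. Therefore
$$\operatorname{codim}_\Gamma\Gamma_F-\rho(p+\delta)\ge
\epsilon mn\,\frac\rho\kappa+\bigl(\gamma mn-O(n)\bigr)\mu-O(n),$$
with constants independent of $F$.
Since $\rho\ge1$, we have $\rho/\kappa+\mu=\rho(1+\delta)/\kappa\ge1$.
So the right side is at least $\min(\epsilon,\gamma/2)mn-O(n)$, which is
positive. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:border}]
Let $T=\sum\omega_\nu\otimes c_\nu$ be a general real element of
$f^\perp\otimes C$.
Write each $\omega_\nu$ as in \eqref{eq:term}, and put
$\xi_\nu=\alpha+x\alpha'_j$ and $\zeta_\nu=\beta+y\beta'_i$.
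Then $\sum\xi_\nu\otimes\zeta_\nu\otimes c_\nu$ has body $T$ and border zero.

Consider the image of the differential of $\Phi$ at this point.
Varying the $c_\nu$ gives $(R\oplus R')\otimes C$, because $V_0$ projects onto
$R\oplus R'$.
Varying $\xi_\nu$ in the direction of $A$, and $\zeta_\nu$ in the direction of
$B'$, gives $(A\otimes\beta'_i+\alpha\otimes B')\otimes c_\nu$, because
$y\ne0$.
By Lemma~\ref{lem:surj}, the image contains $A\otimes B'\otimes C$.
By the same lemma with rows and columns interchanged, it contains
$A'\otimes B\otimes C$.

By Lemma~\ref{lem:scale}, every real tensor with body $T$ is a limit of tensors
of rank at most $r+hk$.
By Corollary~\ref{cor:dense}, such bodies $T$ are dense as the grid varies.
The assertion follows from Theorem~\ref{thm:Fr}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to choose $h$ and $k$ so that \eqref{eq:body} and \eqref{eq:border}
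hold together. Nonresonance is used only here.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Denote the given sizes by $(M,N,p)$. We may assume that $\varepsilon<1$. Put
$$\bar r=\lceil\erank(M,N,p)+\varepsilon\rceil,\qquad
\Sigma=\bar r(M+N+p-2)-MNp.$$
Then $\bar r=MN-O(N)$ and $\varepsilon p\le\Sigma\le(2+o(1))p$.
For fixed integers $h,k$ put
$$m=M-k,\quad n=N-h,\quad r=\bar r-hk,\quad e=m+h-2,\quad e'=n+k-2,$$
and
$$\chi(h,k)=\frac{(r-hm)e}{p-e},\qquad\chi'(h,k)=\frac{(r-kn)e'}{p-e'}.$$
We have $r-hm=\bar r-hM$ and $e=M-2+h-k$, and similarly for $\chi'$. Hence
\begin{align*}
\chi(h,k)-\chi(0,0)&\to\bigl((1-\lambda)h-k\bigr)/\theta,\\
\chi'(h,k)-\chi'(0,0)&\to\bigl((1-\lambda^{-1})k-h\bigr)/\theta.
\end{align*}

Suppose that $\mtrank(M,N,p)>\bar r$ for infinitely many of the sizes.
Pass to a subsequence of these along which $(\chi(0,0),\chi'(0,0))$ converges
in $\RRR^2/\ZZZ^2$.
Call $(h,k)$ \emph{good} if the limit of $(\chi(h,k),\chi'(h,k))$ lies in the
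open square $(\varepsilon/5,\varepsilon/4)^2$ modulo $\ZZZ^2$.
By nonresonance and compactness, finitely many translates of this square by the
points \eqref{eq:res} cover the torus.
So every point of $\ZZZ^2$ is within a bounded distance of a good pair.

Put $\epsilon=\varepsilon\theta/6$, and let $K\ge(t+2)^2$ be as in
Proposition~\ref{prop:grid}.
Choose a good pair with $h\ge K$ and $k\ge Kh$, and then an integer $D\ge D_0$.
Define
\begin{gather*}
\kappa=\lfloor\chi(h,k)\rfloor,\qquad\kappa'=\lfloor\chi'(h,k)\rfloor,\\
s=hm-\kappa-D,\qquad s'=kn-\kappa'-D,\qquad q=MN-\bar r-\kappa-\kappa'.
\end{gather*}
Then $s/m\to h-1/\theta$, $s'/n\to k-1/\theta$, and $r=mn+s+s'+2D-q$.
Moreover,
\begin{align*}
\Sigma_1&:=(r-s)e-\kappa p=(\chi(h,k)-\kappa)(p-e)+De,\\
\Sigma_2&:=(r-s')e'-\kappa'p=(\chi'(h,k)-\kappa')(p-e')+De'.
\end{align*}
Both numbers eventually lie between $\varepsilon p/5$ and $\varepsilon p/4$.
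So \eqref{eq:border} holds.
Since $e+e'+2=M+N-2$, we have
$$(2r+se+s'e'-qp)+\Sigma_1+\Sigma_2=\Sigma-hk(M+N-2).$$
It follows that
$$2mn+sm+s'n-qp=\Sigma-\Sigma_1-\Sigma_2+O(n).$$
This lies between $(\varepsilon/2-o(1))p$ and $(2+o(1))p$, so \eqref{eq:body}
holds.
Proposition~\ref{prop:border} now gives $\mtrank(M,N,p)\le r+hk=\bar r$ for
large $N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By passing to subsequences, we may assume that $m/n\to\lambda\in[1/L,1]$.
Fix $0<\varepsilon<1$.
For all but countably many $\theta\in(0,1)$, Theorem~\ref{thm:bound} applies to
the sizes $(m,n,\lceil\theta mn\rceil)$.
By dominated convergence in $\theta$, all but $o(mn)$ of the integers
$p\le mn$ satisfy
$$\lceil\erank(m,n,p)\rceil\le\grank(m,n,p)\le\mtrank(m,n,p)
\le\lceil\erank(m,n,p)+\varepsilon\rceil.$$

Put $x(p)=\erank(m,n,p)$.
The two ends agree unless $x(p)\in(j-\varepsilon,j]$ for an integer $j$.
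On the interval $\varepsilon mn\le p\le mn$, the function $x$ is increasing and
concave, and its derivative is of order $1/n$.
So $O(n)$ integers $j$ occur, and the inverse image of each unit interval has
length $O(n)$.
By concavity, the inverse image of $(j-\varepsilon,j]$ is at most $\varepsilon$
times as long as that of $(j,j+1]$, apart from the last two values of $j$.
Hence the two ends differ for at most $2\varepsilon mn+O(n)$ integers
$p\le mn$.
As $\varepsilon$ is arbitrary, the first assertion follows.

The number of triples $m\le n\le p\le mn$ with $n\le X$ is of order $X^4$, and
$O(X^4/L^2)$ of them have $n>Lm$.
Letting first $X$ and then $L$ tend to infinity gives the second assertion.
\end{proof}

\end{document}
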